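\documentclass{article}

\usepackage{amsmath,amssymb}
\usepackage{amsfonts}

\def\qed{\hfill$\square$\medskip}
\def\proof{\noindent{\it Proof.} }
\newcommand{\R}{\mathbb{R}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\jb}[1]{\langle #1\rangle}
\newcommand{\eps}{\varepsilon}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{example}[theorem]{Example}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{\bf Smooth densities and local time at the wall for reflected SPDEs with multiplicative noise}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the stochastic heat equation with reflection at zero, in any space dimension, driven by a non-degenerate multiplicative Gaussian noise which is white in time and spatially homogeneous. Let $H\in(0,1)$ be the exponent of spatial regularity determined by the noise. We prove that the value of the solution at an interior point has a density, that this density is infinitely differentiable on $(0,\infty)$, and that near the wall it is bounded above and below by multiples of $y^{2/H-2}$. For white noise and for Riesz covariances, we also prove that the reflection measure is a renormalised local time at zero, with a constant that depends on the coefficients only through the noise intensity at the wall. For multiplicative noise, the known result was absolute continuity away from the wall in dimension one. The behaviour at the wall had been obtained for additive space-time white noise, where the invariant measure is explicit.
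\end{abstract}

\section{Introduction}

This paper is concerned with the one-point distributions of the stochastic heat equation with reflection
\begin{equation}
\frac{\partial u}{\partial t}=\frac12\Delta u+b(u)+\sigma(u)\dot W+\eta,
\qquad t>0,\ x\in\cO,
\label{eq}
\end{equation}
which is supplemented by the conditions
\begin{equation}
u\ge0,\qquad \eta\ge0,\qquad \int u\,d\eta=0,\qquad u(0,\cdot)=u_0,\qquad u|_{\partial\cO}=0.
\label{eqc}
\end{equation}
Here $\cO$ is either $\R^d$ or a smooth bounded domain, $b$ and $\sigma$ are smooth and bounded, and $\sigma$ is bounded away from zero. The Gaussian noise $\dot W$ is white in time and has a homogeneous spatial covariance, whose singularity is measured by an exponent $H\in(0,1)$ (see Hypothesis A in Section \ref{prel}). Space-time white noise in dimension one corresponds to $H=\frac12$, and the Riesz kernel $|x|^{-\beta}$ to $H=1-\frac\beta2$. The unknown is the pair $(u,\eta)$. The random measure $\eta$ acts on the set $\{u=0\}$ and keeps $u$ non-negative.\\

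For space-time white noise on an interval, the problem was introduced by Nualart and Pardoux \cite{NP} when $\sigma$ is constant. Existence for general $\sigma$ is due to Donati-Martin and Pardoux \cite{DP1}, and uniqueness to Xu and Zhang \cite{XZ}. The equation describes the fluctuations of an interface near a hard wall \cite{FO}.

The law of $u(t,x)$ was studied in \cite{DP2} by means of the Malliavin calculus. It is proved there that its restriction to $(0,\infty)$ is absolutely continuous; see also \cite{Ti} for elliptic equations and \cite{Yu} for two walls. This leaves open whether the density is smooth, whether there is an atom at zero, and how the law behaves near zero. The usual smoothness criterion is not available, because the penalised approximations of (\ref{eq}) give uniform bounds for the first Malliavin derivative only.

Much more is known about the wall when $d=1$, the noise is white and $\sigma=1$. For $b=0$ the invariant measure is then the law of the three-dimensional Bessel bridge \cite{Z1}, whose marginal densities vanish quadratically. Zambotti \cite{Z2} used this to prove that
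\begin{equation}
\eta([0,t],dx)=\Big(\frac34\lim_{\eps\downarrow0}\frac1{\eps^3}\int_0^t\one_{\{u(s,x)\le\eps\}}ds\Big)dx .
\label{zam}
\end{equation}
The analysis of the contact set in \cite{DMZ} and the recent approximation theorem of \cite{LLZ} rest on the same explicit measure. No such measure is known for multiplicative or spatially correlated noise. As far as we know, neither the exponent at the wall nor an analogue of (\ref{zam}) has been published in those cases.\\

We answer these questions without using an invariant measure. Set
$$\gamma=\frac2H-1>1.$$

Our first result is that, for $t>0$ and $x\in\cO$, the law of $u(t,x)$ has a density $p_{t,x}$ which is infinitely differentiable on $(0,\infty)$ and satisfies
\begin{equation}
c\,y^{\gamma-1}\le p_{t,x}(y)\le C\,y^{\gamma-1},\qquad 0<y\le1
\label{main1}
\end{equation}
(see Theorems \ref{dens} and \ref{lower}). A comparison between translated domains shows that $E\eta$ has a locally bounded density. Switching off the reflection during a final time interval of length $\tau$ therefore changes $u(t,x)$ by $O(\tau)$ in $L^1$. During the same interval, the noise regularises the law at the much larger scale $\tau^{H/2}$. It follows that the characteristic function is $O(|\xi|^{-\gamma})$. Since the law is carried by a half-line, this forces the upper bound in (\ref{main1}).

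Our second result is that, for white noise and for Riesz kernels,
\begin{equation}
\lim_{\eps\downarrow0}\eps^{-\gamma}\one_{\{u(t,x)\le\eps\}}\,dt\,dx=\kappa\,\sigma(0)^{-2/H}\,\eta(dt,dx),
\label{main2}
\end{equation}
where $\kappa\in(0,\infty)$ depends only on the noise (see Theorem \ref{loctime}). The proof shows that most of the mass on either side of (\ref{main2}) lies in small space-time cubes in which the rescaled solution starts from an almost vanishing profile.\\

Several ideas are borrowed. Modifying an equation on a final time interval in order to estimate a characteristic function is the method of Fournier and Printems \cite{FP}, developed further in \cite{DR,BC}. Localised characteristic functions are used in \cite{HKY}. The lower bound for the Malliavin matrix of the equation without reflection is obtained as in Nualart and Quer-Sardanyons \cite{NQ}. Deducing an exact exponent from translation invariance is in the spirit of Molchan \cite{Mo}. Ratio limits across scales play a similar role for critical percolation in \cite{GPS}, where they are proved by coupling.\\

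Section \ref{prel} contains the hypotheses and the main examples. In Section \ref{sol} we construct the solution and prove a comparison theorem. The measure $E\eta$ is estimated in Section \ref{mean}. Section \ref{smooth} treats the existence, smoothness and upper bound of the density, and Section \ref{low} the lower bound. Formula (\ref{main2}) is proved in Section \ref{lt}.

The letters $c$ and $C$ stand for positive constants which may change from line to line. All times range over a bounded interval $[0,T]$, on which the constants may depend.

\section{Preliminaries}
\label{prel}

Let $\Lambda$ be a non-negative and non-negative definite tempered measure on $\R^d$. Let $\cH$ be the Hilbert space obtained from the Schwartz space with the inner product
$$\langle\varphi,\psi\rangle_\cH=\int_{\R^d}\Lambda(dz)\int_{\R^d}\varphi(x)\psi(x-z)\,dx .$$
The norm of $\cH$ is translation invariant, and $|\varphi|\le\psi$ implies $\|\varphi\|_\cH\le\|\psi\|_\cH$. The noise $W$ is a cylindrical Wiener process on $\cH$, and $(\cF_t)$ is its augmented filtration. Stochastic integrals are understood as in \cite{Da,DZ}. We write $\|\cdot\|_q$ for the norm of $L^q(\Omega)$. If $\phi$ is a predictable field with values in a Hilbert space and $q\ge2$, the inequalities of Burkholder and Minkowski give
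\begin{equation}
\Big\|\int_0^t\!\!\int\phi(r,y)W(dr,dy)\Big\|_q^2\le C_q\int_0^t\big\|\,y\mapsto\|\phi(r,y)\|_q\big\|_\cH^2\,dr .
\label{bdg}
\end{equation}
Let $\Gamma_t(x)=(2\pi t)^{-d/2}e^{-|x|^2/2t}$ and $k(t)=\|\Gamma_t\|_\cH^2=\int\Gamma_{2t}\,d\Lambda$. The function $k$ is non-increasing. The following assumptions are in force in the whole paper.\\

\noindent{\bf Hypothesis A}. There is $H\in(0,1)$ such that $c\,t^{H-1}\le k(t)\le C\,t^{H-1}$ for $0<t\le1$.\\

\noindent{\bf Hypothesis B}. The functions $b$ and $\sigma$ are $\mathcal C^\infty$, they are bounded together with all their derivatives, and $\inf\sigma>0$.

\begin{example}\label{white}
{\it Space-time white noise}. If $d=1$ and $\Lambda=\delta_0$, then $k(t)=(4\pi t)^{-1/2}$. Thus $H=\frac12$ and $\gamma=3$.
\end{example}

\begin{example}\label{riesz}
{\it Riesz kernels}. If $\Lambda(dz)=|z|^{-\beta}dz$ with $0<\beta<2\wedge d$, then $k(t)=Ct^{-\beta/2}$. Thus $H=1-\frac\beta2$ and $\gamma=\frac{2+\beta}{2-\beta}$.
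\end{example}

In both examples $\rho^{2-H}\dot W(\rho^2t,\rho x)$ has the same law as $\dot W(t,x)$, for every $\rho>0$.\\

A {\it domain} is either $\R^d$ or a bounded connected open set with smooth boundary. We put $\cO_a=\{x:\operatorname{dist}(x,\cO^c)\ge a\}$ and $\jb x=(1+|x|^2)^{1/2}$. An initial datum is {\it admissible} if it is continuous and non-negative on $\R^d$, vanishes outside $\cO$ and is bounded by a multiple of $\jb x$.

Let $\cL=\partial_t-\frac12\Delta$. A continuous function $h$ is caloric if $\cL h=0$, and supercaloric if $\cL h\ge0$, in the sense of distributions. We denote by $G_t(x,y)$ the Dirichlet heat kernel of $\cO$, extended by zero, and by $P_t$ its semigroup. Estimating the probability that a Brownian bridge leaves $\cO$ gives
\begin{equation}
0\le\Gamma_t(x-y)-G_t(x,y)\le Ce^{-ca^2/t}\,\Gamma_{2t}(x-y),\qquad x\in\cO_a,\ y\in\R^d,
\label{ker}
\end{equation}
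with constants depending only on $d$.

\section{Existence, uniqueness and comparison of solutions}
\label{sol}

The arguments of this section are adapted from \cite{NP,DP1,XZ,HK}. We include them because we need every dimension, and constants that depend neither on the domain nor on the initial datum.\\

\noindent{\bf Stochastic convolutions}\\

For $t\ge s$ and a predictable field $\phi$, set
$$I_s\phi(t,x)=\int_s^t\!\!\int G_{t-r}(x,y)\phi(r,y)W(dr,dy),\qquad
J_s\phi(t,x)=\int_s^tP_{t-r}\phi(r)(x)\,dr .$$
Given $s$ and $\rho>0$, we use the norm
$$[\phi]_q=\sup_{x_0\in\R^d}\Big\|\sup_{[s,s+\rho^2]\times B(x_0,\rho)}|\phi|\Big\|_q .$$
For $0<\alpha\le1$, the weight $\Psi(t,y)=\big(1+\rho^{-2}(|y-x_0|^2+d(t-s))\big)^{\alpha/2}$ is a concave function of a caloric one, hence supercaloric. Covering $\R^d$ by balls of radius $\rho$, we get for $\alpha q>d$
\begin{equation}
\Big\|\sup_{[s,s+\rho^2]\times\R^d}|\phi|/\Psi\Big\|_q\le C[\phi]_q .
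\label{weight}
\end{equation}
In particular, $[J_s\phi]_q\le C\rho^2[\phi]_q$.

\begin{lemma}\label{conv}
Let $q$ be large and $\sup_{r,y}\|\phi(r,y)\|_q<\infty$. Then $I_s\phi$ has a continuous version, and
$$[I_s\phi]_q\le C\rho^H\sup_{r,y}\|\phi(r,y)\|_q,$$
where $C$ does not depend on $\cO$.
\end{lemma}

\proof We use the factorisation method \cite{DZ}. Fix $0<\theta<H/2$. Then
$$I_s\phi(t)=c\int_s^t(t-r)^{\theta-1}P_{t-r}Y(r)\,dr,$$
where $Y(r,x)=\int_s^r\!\int(r-r')^{-\theta}G_{r-r'}(x,y)\phi(r',y)W(dr',dy)$. By (\ref{bdg}), $\|Y(r,x)\|_q\le C\rho^{H-2\theta}\sup\|\phi\|_q$. If $|x-x_0|\le\rho$ and $\tau\le\rho^2$, we have $G_\tau(x,y)\le C(\rho^2/\tau)^{d/2}\Gamma_{2\rho^2}(x_0-y)$. For $\theta q>1+d/2$, the inequalities of Jensen and H\"older therefore yield
\begin{equation}
\sup_{[s,s+\rho^2]\times B(x_0,\rho)}|I_s\phi|^q\le C\rho^{2\theta q-2}\int_s^{s+\rho^2}\!\!\int\Gamma_{2\rho^2}(x_0-y)|Y(r,y)|^q\,dy\,dr .
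\label{fact}
\end{equation}
Taking expectations gives the estimate. Continuity follows from (\ref{fact}) by approximating $Y$ with test functions. \qed

\noindent{\bf The obstacle problem}\\

Let $v$ be continuous on $[s,T]\times\overline\cO$, of at most linear growth, and non-negative on the parabolic boundary. There is a unique continuous function $Z(v)$ of at most linear growth which vanishes on the parabolic boundary, satisfies $v+Z(v)\ge0$, and is such that $\cL Z(v)$ is a non-negative measure carried by $\{v+Z(v)=0\}$. It is given by
\begin{equation}
Z(v)(t,x)=\sup_{\tau\le\zeta}\mathbf E_x\big[v^-(t-\tau,w_\tau)\big]
=\sup_{\tau\le\zeta}\mathbf E_x\big[-v(t-\tau,w_\tau)\one_{\{\tau<\zeta\}}\big].
\label{stop}
\end{equation}
Here $w$ is a Brownian motion starting from $x$, $\tau$ runs over its stopping times, and $\zeta$ is the minimum of $t-s$ and the exit time from $\cO$. If $\cO$ is bounded, $Z(v)$ is the uniform limit of the solutions $z=Z_\eps(v)$ of $\cL z=\eps^{-1}(v+z)^-$ with zero boundary values, and each map $Z_\eps$ is $1$-Lipschitz for the supremum norm. For smooth obstacles these facts are classical \cite[Chapter 3]{BL}. They extend to continuous obstacles by uniform approximation, as in \cite{NP}, and to $\R^d$ by exhaustion with balls.

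Formula (\ref{stop}) shows that $|Z(v)-Z(\tilde v)|\le\Psi\sup(|v^--\tilde v^-|/\Psi)$. By (\ref{weight}),
\begin{equation}
[Z(v)-Z(\tilde v)]_q\le C[v^--\tilde v^-]_q .
\label{lip}
\end{equation}

We can now give the meaning of (\ref{eq})--(\ref{eqc}). Put $N_s=I_s\sigma(u)+J_sb(u)$. A solution is a continuous adapted field $u$ such that, for $s=0$,
\begin{equation}
u=P_{\cdot-s}u(s)+N_s+z_s,\qquad z_s=Z\big(P_{\cdot-s}u(s)+N_s\big),\qquad \eta=\cL z_s .
\label{mild}
\end{equation}
By the characterisation of $Z$, (\ref{mild}) then holds on $[s,T]$ for every $s$, with $z_s=z_0-P_{\cdot-s}z_0(s)$.

\begin{proposition}\label{exist}
For every admissible $u_0$ there is a unique solution. Given $\cF_s$, its evolution after time $s$ has the law of the solution with datum $u(s)$. For all $q\ge1$ and $0<\alpha\le1$,
\begin{align}
E\Big(\sup_{[s,s+\rho^2]\times B(x,\rho)}(|N_s|+z_s)^q\,\Big|\,\cF_s\Big)&\le C\rho^{qH},\label{osc}\\
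\Big\|\sup_{t\le T,\,y\in\cO}\jb y^{-\alpha}(|N_s|+z_s)(t,y)\Big\|_q&\le C.\label{glob}
\end{align}
The measure $\eta$ charges no set $\{t\}\times\cO$, and
\begin{equation}
E\eta\big((0,\rho^2]\times B(x,\rho)\big)\le C\rho^{d+H}\qquad\text{if }B(x,2\rho)\subset\cO .
\label{mass}
\end{equation}
The constants do not depend on $\cO$ or $u_0$, and they depend on $b$ and $\sigma$ only through their supremum norms.
\end{proposition}

\proof By Lemma \ref{conv} and (\ref{lip}), the right-hand side of (\ref{mild}) is a contraction for $[\cdot]_q$ when $\rho$ is small, whatever the datum. Iteration gives existence, uniqueness and the Markov property. Since $P_{\cdot-s}u(s)\ge0$, the negative part of the argument of $Z$ is at most $|N_s|$. Hence (\ref{osc}) follows from Lemma \ref{conv} and (\ref{lip}), and (\ref{glob}) follows from (\ref{weight}). The assertions on $\eta$ are consequences of (\ref{osc}) and of the identity
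$$\int_{(0,t]\times\cO}\chi\,d\eta=\int z_0(t)\chi\,dy-\frac12\int_0^t\!\!\int z_0\,\Delta\chi\,dy\,dr,\qquad\chi\in\mathcal C_0^\infty(\cO).$$
\qed

\begin{lemma}\label{stab}
Let $\cO^n$ be domains containing balls $B(0,A_n)$ with $A_n\to\infty$. Let $g_n\le C\jb\cdot$ be admissible data which converge locally uniformly to $g$. Let $\phi_n,\psi_n$ be uniformly bounded predictable fields which converge in probability at every point to $\phi,\psi$. Form $v_n=P_\cdot g_n+I_0\phi_n+J_0\psi_n$ and $Z(v_n)$ in $\cO^n$. Then these fields converge locally uniformly, in probability, to the ones formed in $\R^d$ from $g,\phi,\psi$.
\end{lemma}

\proof By (\ref{bdg}) and dominated convergence, the fields $Y_n$ in the proof of Lemma \ref{conv} converge in $L^q$ at every point, and they are bounded in $L^q$. The convergence of $v_n$ follows from (\ref{fact}) and (\ref{ker}). Moreover, $\sup v_n^-/\jb\cdot$ is bounded in $L^q$. Stopping $w$ in (\ref{stop}) when it leaves a large fixed ball thus produces an error which is small uniformly in $n$. This gives the convergence of $Z(v_n)$. \qed

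\noindent{\bf Linear equations and comparison}\\

Let $a_1,a_2$ be bounded predictable real fields, and consider on $[s,T]\times\cO$ the equation
\begin{equation}
Y=f+I_s(a_1Y)+J_s(a_2Y).
\label{lin}
\end{equation}
We look for predictable solutions such that $\|Y(t,x)\|_q$ has polynomial growth in $x$. Estimates like the one in (a) below appear in \cite{CH}.

\begin{lemma}\label{linear}
{\rm(a)} Let $\varphi\ge0$ be continuous with polynomial growth, and put $\Phi(t,x)=\Gamma_{t-s}*\varphi(x)$. If $f$ is predictable, with values in a Hilbert space, and $\|f\|_q\le\Phi$, then (\ref{lin}) has a unique solution and $\|Y\|_q\le C\Phi$.

\noindent{\rm(b)} If $f$ is adapted, continuous, non-negative and supercaloric, and $\sup f/\jb\cdot\in L^2(\Omega)$, then $Y\ge0$.
\end{lemma}

\proof Take $s=0$. As a function of $y$, the product $\Gamma_{t-r}(x-y)\Gamma_r(y-x')$ is $\Gamma_t(x-x')$ times a translate of $\Gamma_{r(t-r)/t}$. Hence
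\begin{equation}
\|\Gamma_{t-r}(x-\cdot)\Phi(r,\cdot)\|_\cH^2\le C\big(r^{H-1}+(t-r)^{H-1}\big)\Phi(t,x)^2 .
\label{bridge}
\end{equation}
By (\ref{bdg}), the operator $\mathcal KY=I_0(a_1Y)+J_0(a_2Y)$ is a contraction for the norm $\sup e^{-\lambda t}\|Y\|_q/\Phi$ when $\lambda$ is large. This proves (a), with $Y=\sum_n\mathcal K^nf$.

The same series and dominated convergence show that $Y(t,x)$ is continuous in $L^2$ under two approximations. One is pointwise $L^2$ convergence of $f$ with a common bound $\Phi$. The other is the projection of $W$ on the first $n$ elements of an orthonormal basis $(e_j)$ of $\cH$ made of Schwartz functions.

In case (b), extend $f$ by zero to negative times and set $F_h(t)=h^{-1}(f(t)-P_hf(t-h))$. Then $F_h\ge0$, and
$$J_0F_h(t)=\frac1h\int_{t-h}^tP_{t-r}f(r)\,dr\longrightarrow f(t)\qquad(h\downarrow0).$$
After truncating $F_h$, we may thus assume that $f=J_0F$, with $F\ge0$ bounded and compactly supported, and that the noise is finite-dimensional. Then $Y$ is the variational solution of
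$$dY=(\tfrac12\Delta Y+a_2Y+F)\,dt+\sum_{j\le n}a_1Y\,(\Lambda*e_j)\,dW_t(e_j)$$
with zero initial and boundary values, and the functions $\Lambda*e_j$ are bounded. It\^o's formula for $\|Y^-\|^2_{L^2(\cO)}$ and Gronwall's lemma give $Y\ge0$ (see \cite{DP1,Kr}). \qed

\begin{proposition}\label{comp}
Let $(u,\eta)$ and $(\tilde u,\tilde\eta)$ be solutions from time $s$ on, in domains $\cO\supset\tilde\cO$, with the same coefficients and noise. If $\tilde u(s)\le u(s)$, then $\tilde u\le u$ and $\eta\le\tilde\eta$ on $(s,T)\times\tilde\cO$.
\end{proposition}

\proof By conditioning, we may assume that the data are deterministic. Let $\mathcal U\subset\tilde\cO$ be a bounded domain such that $\tilde u\le u$ on the parabolic boundary of $[s,T]\times\mathcal U$. We use the operators $I,J,Z$ of $\mathcal U$. On this cylinder $u=v+Z(v)$, where $v=h+I_s\sigma(u)+J_sb(u)$ and $h$ is the caloric function with the boundary values of $u$. Let $u_\eps$ solve the same equation, with the same $h$ and with $Z_\eps$ in place of $Z$. Then
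$$\sup|u_\eps-u|\le2\sup|v_\eps-v|+\sup|Z_\eps(v)-Z(v)| .$$
By (\ref{fact}) and Gronwall's lemma, $u_\eps\to u$ and $Z_\eps(v_\eps)\to Z(v)$ uniformly, in $L^q$.

Define $\tilde u_\eps$ in the same way. Both fields solve an equation with the Lipschitz drift $b(y)+\eps^{-1}y^-$. Their difference therefore solves (\ref{lin}) with $f=h-\tilde h\ge0$, and Lemma \ref{linear}(b) gives $\tilde u_\eps\le u_\eps$. It follows that $\eps^{-1}u_\eps^-\le\eps^{-1}\tilde u_\eps^-$. In the limit, $\tilde u\le u$ and $\eta\le\tilde\eta$ on the cylinder.

If $\tilde\cO$ is bounded, take $\mathcal U=\tilde\cO$. If $\tilde\cO=\R^d$, consider the solutions in $B(0,n)$ whose data are increasing truncations of $\tilde u(s)$. They increase with $n$ and are bounded by $u$. By Lemma \ref{stab} their limit solves the equation in $\R^d$, so it equals $\tilde u$. Hence $\tilde u\le u$, and any ball can be taken as $\mathcal U$. \qed

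\section{The mean reflection measure}
\label{mean}

Proposition \ref{comp} and the translation invariance of the noise turn estimates on the total mass of $\eta$ into pointwise estimates.

\begin{proposition}\label{intens}
{\rm(a)} Let $\rho(t,x)=\min(1,\sqrt t,\operatorname{dist}(x,\cO^c))$. Then
$$E\eta(dt,dx)\le C\rho(t,x)^{H-2}dt\,dx,$$
with $C$ as in Proposition \ref{exist}.

\noindent{\rm(b)} On every compact subset of $(0,T)\times\cO$, one has $E\eta(dt,dx)\ge c\,dt\,dx$ for some $c>0$.
\end{proposition}

\proof (a) Fix $(t_0,x_0)$ and put $\rho=\rho(t_0,x_0)/8$. Let $\tilde\eta$ be the reflection measure of the solution in $B(0,2\rho)$ with zero datum. Consider a Borel set $A\subset(t_0-\rho^2/4,t_0+\rho^2/4)\times B(x_0,\rho/2)$, and let
$$S=(t_0-3\rho^2/4,\,t_0-\rho^2/4)\times B(x_0,\rho/2).$$
For $(s,y)\in S$, compare $u$ with the solution in $B(y,2\rho)$ which starts from zero at time $s$. This gives $E\eta(A)\le E\tilde\eta(A-(s,y))$. All the sets $A-(s,y)$ lie in $(0,\rho^2)\times B(0,\rho)$. Integrating over $S$ and using Fubini's theorem and (\ref{mass}), we obtain $|S|\,E\eta(A)\le C|A|\rho^{d+H}$. Since $|S|=c\rho^{d+2}$, this proves (a).

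(b) By (\ref{glob}), there is $M$ such that $P(u(s)\le M\jb\cdot)\ge\frac12$ for all $s\le T$. Let $(\bar u,\bar\eta)$ be the solution in $\R^d$ with datum $g=2M\jb\cdot$, and extend $\bar\eta$ by zero to negative times. If $|y|\le1$, then $g(\cdot-y)\ge M\jb\cdot$. The Markov property and Proposition \ref{comp} give
$$E\eta(A)\ge\tfrac12E\bar\eta(A-(s,y)),\qquad (s,y)\in(0,T)\times B(0,1).$$
For $A\subset(t_0,T)\times(B(x_0,\frac12)\cap\cO)$, integration over $(s,y)$ yields $E\eta(A)\ge c|A|\,E\bar\eta(V)$, where $V=(0,t_0)\times B(x_0,\frac12)$.

It remains to exclude that $\bar\eta(V)=0$ almost surely. The function $\ell=\Lambda*\Gamma_1$ is bounded, continuous and positive. For $\lambda>0$, let $P^\lambda\sim P$ be the probability under which $\dot W+\lambda\ell$ has the original law of $\dot W$. Write $N_0=N^\lambda-\lambda J_0(\ell\sigma(\bar u))$, where $N^\lambda$ is formed with the new noise. The function $J_0(\ell\sigma(\bar u))$ is non-negative and supercaloric, so (\ref{stop}) gives
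$$0\le\bar u\le\Gamma_\cdot*g+N^\lambda+Z(N^\lambda).$$
Hence $E^\lambda\sup_V|\bar u-N^\lambda|$ is bounded uniformly in $\lambda$. If $\bar\eta(V)=0$, then $\cL(\bar u-N^\lambda)=-\lambda\ell\sigma(\bar u)$ in $V$. Integrating against a non-negative test function and letting $\lambda\to\infty$, we reach a contradiction. \qed

For $s\ge0$, let $u^s$ be the solution of the equation {\it without} reflection which starts from $u(s)$ at time $s$:
$$u^s=P_{\cdot-s}u(s)+I_s\sigma(u^s)+J_sb(u^s).$$

\begin{lemma}\label{off}
We have $u^s\le u$. Let $x\in\cO_a$, $\rho^2=t\wedge1$, $0<\tau\le\rho^2/2$ and $s=t-\tau$. Then
$$E(u-u^s)(r,y)\le C\big(\tau\rho^{H-2}+|y-x|^2\big),\qquad r\in[s,t],\ y\in\cO,$$
where $C$ depends on $a$ but not on $u_0$.
\end{lemma}

\proof The difference $u-u^s$ solves (\ref{lin}) with $f=z_s$, so it is non-negative by Lemma \ref{linear}(b). The stochastic integral has mean zero, and therefore $E(u-u^s)\le Ez_s+2\tau\|b\|_\infty$. The function $Ez_s$ is continuous and bounded, and it vanishes at time $s$. By Proposition \ref{intens}(a), $\cL Ez_s\le C\rho^{H-2}$ on $(s,t)\times B(x,a/2)$. The maximum principle gives
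$$Ez_s(r,y)\le C\rho^{H-2}(r-s)+C\big(|y-x|^2+d(r-s)\big)$$
for $y$ in this ball. Outside the ball, the same inequality follows from the boundedness of $Ez_s$. \qed

\section{Existence and smoothness of the density}
\label{smooth}

We use the Malliavin calculus associated with $W$, with the notation of \cite{Nu}: $D$ is the derivative operator and $\|\cdot\|_{n,q}$ is the norm of $\mathbb D^{n,q}$. It will only be applied to the equation without reflection. For a continuous function $g$ of at most linear growth and of any sign, let $X^g$ solve $X=P_\cdot g+I_0\sigma(X)+J_0b(X)$.

\begin{lemma}\label{mall}
Let $x\in\cO_a$, $0<\tau\le1$ and $F^g=X^g(\tau,x)$. Let $\chi$ be smooth and bounded together with all its derivatives. For every $n\ge1$ and $\xi\in\R$,
\begin{align}
\big|E\big(\chi(F^g)e^{i\xi F^g}\big)\big|&\le C(1+\tau^{H/2}|\xi|)^{-n},\label{m1}\\
\big|Ee^{i\xi F^g}-Ee^{i\xi F^{\tilde g}}\big|&\le C|\xi|(1+\tau^{H/2}|\xi|)^{-n}\,\Gamma_\tau*|g-\tilde g|(x),\label{m2}
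\end{align}
where $C$ does not depend on $g,\tilde g,\tau,x,\xi$.
\end{lemma}

\proof The usual Picard iteration shows that $X(t,y)\in\mathbb D^\infty$ and that the equation may be differentiated (see \cite{BP,NQ}). The derivative $D^jX$ solves (\ref{lin}) with $a_1=\sigma'(X)$ and $a_2=b'(X)$. Its free term consists of $j$ terms of the form $G_{t-\cdot}(y,\cdot)D^{j-1}\sigma(X)$ and of convolutions of products of derivatives of lower order. Since $\int_0^\tau k(r)dr\le C\tau^H$, induction and Lemma \ref{linear}(a) give
$$\|D^jX(t,y)\|_q\le C\tau^{H/2},\qquad t\le\tau,\ j\ge1 .$$

For the lower bound we argue as in \cite{NQ}, and restrict $DX$ to the time interval $[\tau-\delta,\tau]$, with $\delta\le\tau$. This restriction vanishes for $t\le\tau-\delta$, and its $L^q$ norm is at most $C\delta^{H/2}$. The norm $R_\delta$ of the two integrals in its equation at $(\tau,x)$ thus satisfies $\|R_\delta\|_q\le C\delta^H$. Since $G$ and $\Lambda$ are non-negative, the squared norm of the free term is at least
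$$(\inf\sigma)^2\int_0^\delta\|G_r(x,\cdot)\|_\cH^2\,dr\ge c\,\delta^H,$$
by (\ref{ker}) and Hypothesis A. Hence $\|DF^g\|\ge c\delta^{H/2}-R_\delta$, and
$$P\big(\|DF^g\|<\tfrac c2\delta^{H/2}\big)\le C\delta^{qH/2}\le C(\delta/\tau)^{qH/2},\qquad0<\delta\le\tau .$$
All the Sobolev norms of $\tau^{-H/2}(F^g-EF^g)$, and all the inverse moments of its Malliavin matrix, are therefore uniformly bounded. The integration by parts formula \cite[Proposition 2.1.4]{Nu} gives, for $\Theta\in\mathbb D^\infty$,
\begin{equation}
\big|E\big(\Theta e^{i\xi F^g}\big)\big|\le C(1+\tau^{H/2}|\xi|)^{-n}\|\Theta\|_{n,4}.
\label{ibp}
\end{equation}
The choice $\Theta=\chi(F^g)$ proves (\ref{m1}).

Now let $g_\lambda=g+\lambda(\tilde g-g)$ and $\Phi(t,y)=\Gamma_t*|g-\tilde g|(y)$. The $L^q$ derivative $Y=\partial_\lambda X^{g_\lambda}$ solves (\ref{lin}) with $f=P_\cdot(\tilde g-g)$, so $\|Y\|_q\le C\Phi$. The free term in the equation for $D^jY$ is linear in $Y,\dots,D^{j-1}Y$, with coefficients bounded in every $L^q$. By (\ref{bridge}), Lemma \ref{linear}(a) and induction, $\|D^jY\|_q\le C\Phi$ for all $j$ and $q$. Finally,
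$$\partial_\lambda Ee^{i\xi F^{g_\lambda}}=i\xi\,E\big(Y(\tau,x)e^{i\xi F^{g_\lambda}}\big),$$
and (\ref{m2}) follows from (\ref{ibp}). \qed

\begin{proposition}\label{four}
Let $x\in\cO_a$, $t>0$ and $\rho^2=t\wedge1$. Then
$$\big|Ee^{i\xi u(t,x)}\big|\le C\rho^{H-2}|\xi|^{-\gamma},$$
where $C$ depends on $a$ but not on $u_0$.
\end{proposition}

\proof For $j\ge1$, let $\tau_j=2^{-j}\rho^2$ and $F_j=u^{t-\tau_j}(t,x)$. By Lemma \ref{off}, $F_j\to u(t,x)$ in $L^1$. Given $\cF_{t-\tau_{j+1}}$, both $F_j$ and $F_{j+1}$ are values of solutions without reflection after a time $\tau_{j+1}$. The difference of their data is $(u-u^{t-\tau_j})(t-\tau_{j+1})$. By (\ref{m2}) and Lemma \ref{off},
$$\big|Ee^{i\xi F_{j+1}}-Ee^{i\xi F_j}\big|\le C\rho^{H-2}\,\tau_j|\xi|\,(1+\tau_j^{H/2}|\xi|)^{-n}.$$
For $n>2/H$, the sum of these terms is at most $C\rho^{H-2}|\xi|^{1-2/H}$. By (\ref{m1}), $|Ee^{i\xi F_1}|\le C(\rho^H|\xi|)^{-\gamma}$. Since $H\gamma=2-H$, the result follows. \qed

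We come to the first of our main theorems.

\begin{theorem}\label{dens}
Assume Hypotheses A and B, and let $u_0$ be admissible. For all $t>0$ and $x\in\cO$, the law of $u(t,x)$ has a density $p_{t,x}$ which is continuous on $\R$ and $\mathcal C^\infty$ on $(0,\infty)$. In particular, there is no atom at zero. If $x\in\cO_a$, $0<\delta\le1$ and $0<y\le y'\le(1+\delta)y$, then
\begin{align}
p_{t,x}(y)&\le C(t\wedge1)^{H/2-1}y^{\gamma-1},\label{up}\\
|p_{t,x}(y')-p_{t,x}(y)|&\le C(t\wedge1)^{H/2-1}y^{\gamma-1}\delta^\vartheta,\label{hol}
\end{align}
where $\vartheta=\min(1,\frac{\gamma-1}2)$, and $C$ depends on $a$ but not on $u_0$.
\end{theorem}

\proof Since $\gamma>1$, the characteristic function is integrable. There is thus a continuous density $p$, and it vanishes on $(-\infty,0]$. Fix an integer $n>\gamma$ and let $\psi(\xi)=e^{-i\xi}(1-e^{i\xi})^n$. For $y>0$,
$$p(y)=\sum_{j=0}^n(-1)^j\binom nj p(y-jy)=\frac1{2\pi}\int\psi(\xi y)\,Ee^{i\xi u(t,x)}\,d\xi .$$
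The function $|\psi(\xi)||\xi|^{-\gamma}$ is integrable, so Proposition \ref{four} gives (\ref{up}). If $1\le\lambda\le1+\delta$, then $|\psi(\lambda\xi)-\psi(\xi)|\le C\delta^\vartheta\min(|\xi|^n,|\xi|^\vartheta)$. This gives (\ref{hol}), because $\vartheta<\gamma-1$.

To prove smoothness, let $\chi$ be as in Lemma \ref{mall} and supported in $[y_0,\infty)$, with $y_0>0$. We show that the Fourier transform of $\chi p$ decreases rapidly. For small $\tau$, put $s=t-\tau$, $\varrho=\tau^{1/4}$ and $Q=[s,t]\times\overline B(x,\varrho)$.

We first bound the oscillation of $u$ on $Q$, using (\ref{mild}) from time $t-\varrho$. By the interior derivative estimates on $(t-\varrho,t]\times B(x,\sqrt\varrho)$, the oscillation on $Q$ of the caloric part is $O(\sqrt\varrho)$ in every $L^q$. By (\ref{osc}), the other two terms are $O(\varrho^{H/2})$. Let $S$ be the first time after $s$ at which $u$ vanishes somewhere in $\overline B(x,\varrho)$. Then, for every $n$,
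\begin{equation}
P\big(S\le t,\ u(t,x)\ge y_0\big)\le P\big(\operatorname{osc}_Qu\ge y_0\big)\le C\tau^n .
\label{s1}
\end{equation}

Up to time $S$, the function $z_s$ is caloric in $B(x,\varrho)$. Let $\varphi(y)=2(|y-x|/\varrho)^{4n}$ and $\Phi=\Gamma_{\cdot-s}*\varphi$. Outside the ball, $\Phi\ge\varphi\ge\jb{\cdot-x}$. By the maximum principle, $z_s\le\bar z\,\Phi$ on $[s,S\wedge t]\times\cO$, where $\bar z=\sup z_s/\jb{\cdot-x}$ is bounded in $L^2$ by (\ref{glob}). Up to time $S$, the field $u-u^s$ agrees with the solution of (\ref{lin}) whose free term is $z_s\one_{[s,S]}$. Lemma \ref{linear}(a) gives
\begin{equation}
\big\|(u-u^s)(t,x)\one_{\{S>t\}}\big\|_2\le C\Phi(t,x)\le C\tau^n .
\label{s2}
\end{equation}

Since $u^s\le u$, both $\chi(u(t,x))$ and $\chi(u^s(t,x))$ vanish on $\{u(t,x)<y_0\}$. Combining (\ref{s1}), (\ref{s2}) and (\ref{m1}), we get
$$\big|E\big(\chi(u(t,x))e^{i\xi u(t,x)}\big)\big|\le C(1+|\xi|)\tau^n+C(\tau^{H/2}|\xi|)^{-n}.$$
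We conclude by taking $\tau=|\xi|^{-1/H}$, since $n$ is arbitrary. \qed

\begin{remark}
For $d=1$ and white noise, Theorem \ref{dens} strengthens, under Hypothesis B, the absolute continuity on $(0,\infty)$ proved in \cite{DP2}.
\end{remark}

\section{Lower bound for the density}
\label{low}

It is convenient to treat the reflection measure and the occupation measures together. Define
$$\nu_r(dt,dx)=r^{H-2}\one_{\{u(t,x)\le r^H\}}dt\,dx\quad(r>0),\qquad\nu_0=\eta .$$
By Proposition \ref{intens}(a), (\ref{up}) and the Markov property, we have, uniformly in $r\ge0$,
\begin{equation}
E\big(\nu_r(dt,dx)\,|\,\cF_s\big)\le C(t-s)^{H/2-1}dt\,dx\qquad\text{on }(s,T]\times\cO_a .
\label{cond}
\end{equation}
Let $\cR=(s,s+\rho^2]\times B$, where $B\subset\cO_a$ is bounded. The process $A_t=\nu_r((s,t]\times B)$ is adapted, continuous and increasing, and $\nu_r(\cR)^2=2\int_s^{s+\rho^2}(\nu_r(\cR)-A_t)\,dA_t$. Applying (\ref{cond}) at time $t$, we get
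\begin{equation}
E\big(\nu_r(\cR)^2\,|\,\cF_s\big)\le C\rho^H|B|\,E\big(\nu_r(\cR)\,|\,\cF_s\big)\le C\rho^{2H}|B|^2 .
\label{kac}
\end{equation}
The {\it cube} of size $\rho$ with corner $(t_Q,x_Q)$ is $Q=(t_Q,t_Q+\rho^2]\times(x_Q+[0,\rho)^d)$.

\begin{lemma}\label{palm}
Let $K\subset(0,T)\times\cO$ be compact, and let $Q$ be a cube of sufficiently small size $\rho$ with corner in $K$. Put $s=t_Q-2\rho^2$ and $\Xi=\rho^{-H}P_{\rho^2}u(s)(x_Q)$. If $\omega\ge0$ is a random variable with $E(\omega^4|\cF_s)\le1$, then for $0\le r\le\rho$ and $L\ge0$,
$$E\big(\nu_r(Q)\,\omega\,\one_{\{\Xi\ge L\}}\big)\le C(1+L)^{-1}\rho^{d+2}.$$
\end{lemma}

\proof By the parabolic Harnack inequality, $P_{\cdot-s}u(s)\ge c\rho^H\Xi$ on $Q$. If $\nu_r(Q)>0$, then $u\le\rho^H$ at some point of $Q$, and (\ref{mild}) gives $c\,\Xi\le1+\rho^{-H}\sup_Q|N_s|$. By (\ref{osc}), the conditional probability of this event given $\cF_s$ is at most $C(1+\Xi)^{-4n}$, for every $n$. H\"older's inequality and (\ref{kac}) yield
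\begin{equation}
E\big(\nu_r(Q)\,\omega\,|\,\cF_s\big)\le C\rho^{d+H}(1+\Xi)^{-n}.
\label{p1}
\end{equation}
By (\ref{ker}), $\rho^H\Xi$ dominates a multiple of the mean value of $u(s)$ on $B(x_Q,\rho)$. If $\Xi\le\lambda$, then $u(s)\le C\lambda\rho^H$ on at least half of this ball. By Markov's inequality and (\ref{up}), $P(\Xi\le\lambda)\le C\lambda^\gamma\rho^{2-H}$. Take $n\ge\gamma+1$ in (\ref{p1}) and sum over dyadic values of $1+\Xi$. \qed

\begin{theorem}\label{lower}
Assume Hypotheses A and B, and let $u_0$ be admissible. For every compact set $K\subset(0,T)\times\cO$ and every $R>0$, there is $c>0$ such that
$$p_{t,x}(y)\ge c\,y^{\gamma-1},\qquad(t,x)\in K,\ 0<y\le R .$$
\end{theorem}

\proof Fix a large $q$ such that $\theta:=(q/(q-1))^2<1+\vartheta$. Let $\rho\le\rho_0$, where $\rho_0$ is small, and put $s=t-\rho^2$. Apply Lemma \ref{palm} to the cube of size $\rho$ with corner $(t+\rho^2,x)$, for which $\Xi=\rho^{-H}P_{t-s}u(s)(x)$. With Proposition \ref{intens}(b) and (\ref{cond}), we obtain
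$$c\rho^{d+2}\le E\eta(Q)\le C\rho^{d+H}P(\Xi<L)+CL^{-1}\rho^{d+2}.$$
For a large fixed $L$, this gives
\begin{equation}
P(\Xi<L)\ge c\rho^{2-H}.
\label{l1}
\end{equation}
On this event, (\ref{osc}) shows that $E(u(t,x)|\cF_s)\le L_1\rho^H$ for a constant $L_1$. Given $y\le R$, we choose $\rho^H=\min(y/(4L_1),\rho_0^H)$, so that $4L_1\le y\rho^{-H}\le C$.

We now work conditionally on $\cF_s$, on the event $\{\Xi<L\}$. Let $h=\rho^{-H}\one_{[s,t]}\Gamma_{\rho^2}(\cdot-x)$ and $\ell=\rho^{-H}\Lambda*\Gamma_{\rho^2}(\cdot-x)$. Note that $\Gamma_\tau*\ell(x)=\rho^{-H}k((\tau+\rho^2)/2)$. By Hypothesis A and (\ref{ker}),
$$\|h\|_{L^2([s,t];\cH)}\le C,\qquad0\le\ell\le C\rho^{H-2},\qquad P_\tau\ell(x)\ge c\rho^{H-2}\quad(\tau\le\rho^2).$$
Let $u_\lambda$ be the solution of the reflected equation which starts from $u(s)$ and is driven by $\dot W+\lambda\ell$. It has the additional drift $\lambda\ell\sigma(u_\lambda)$. Put $F_\lambda=u_\lambda(t,x)$. Then $P(F_0\le y)\ge\frac34$. Moreover, $F_\lambda\ge c\lambda\rho^H-\Theta_\lambda$, with $\|\Theta_\lambda\|_2\le C\rho^H$ uniformly in $\lambda$. Hence $P(F_{\lambda_0}\ge y)\ge\frac34$ for a constant $\lambda_0$.

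For $\lambda,\lambda'\in[0,\lambda_0]$, let $e(t')$ be the norm $[u_\lambda-u_{\lambda'}]_q$ with the time interval reduced to $[s,t']$. Lemma \ref{conv}, (\ref{weight}) and (\ref{lip}) give
$$e(t')\le C|\lambda-\lambda'|\rho^H+C\rho^He(t')+C\lambda_0\rho^{H-2}\int_s^{t'}e(\tau)\,d\tau .$$
The second term is absorbed if $\rho_0$ is small, independently of $\lambda_0$. By Gronwall's lemma, $\|F_\lambda-F_{\lambda'}\|_q\le C|\lambda-\lambda'|\,y$.

Let $0<\delta\le1$, $\mathcal I=[y,(1+\delta)y]$ and $\mu_j=j\lambda_0/n$ for $0\le j\le n$. Then
$$P\Big(\max_j|F_{\mu_{j+1}}-F_{\mu_j}|>\delta y\Big)\le Cn(n\delta)^{-q},$$
which is at most $\frac14$ for some $n\le C\delta^{-q/(q-1)}$. With probability at least $\frac14$, the sequence $(F_{\mu_j})$ reaches the level $y$ from below by steps no larger than $\delta y$, and so it visits $\mathcal I$. For some $j$, the Cameron--Martin formula and H\"older's inequality then give
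$$\frac1{4(n+1)}\le P(F_{\mu_j}\in\mathcal I)=E\Big(\one_{\{F_0\in\mathcal I\}}e^{\mu_jW(h)-\mu_j^2\|h\|^2/2}\Big)\le C\,P(F_0\in\mathcal I)^{1-1/q}.$$
Thus $P(F_0\in\mathcal I)\ge c\delta^\theta$. Removing the conditioning by means of (\ref{l1}), we obtain $\int_{\mathcal I}p_{t,x}\ge c\,\delta^\theta y^\gamma$. By (\ref{hol}),
$$p_{t,x}(y)\ge\big(c\,\delta^{\theta-1}-C\delta^\vartheta\big)y^{\gamma-1}.$$
Since $\theta-1<\vartheta$, a small fixed $\delta$ gives the result. \qed

\begin{remark}
Theorems \ref{dens} and \ref{lower} prove (\ref{main1}) and show that $p_{t,x}>0$ on $(0,\infty)$. They also show that the exponent in Proposition \ref{four} cannot be improved. In Example \ref{white}, the quadratic vanishing of the stationary law found in \cite{Z1} persists out of equilibrium and for non-constant $\sigma$. In Example \ref{riesz}, the order of vanishing is $2\beta/(2-\beta)$ in every dimension.
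\end{remark}

\section{The reflection measure as a local time}
\label{lt}

In this section $\Lambda$ is as in Example \ref{white} or \ref{riesz}, and $u_0$ is bounded. In the two lemmas we also assume that $\sigma(0)=1$.

Let $U^g$ be the solution in $\R^d$ with $b=0$, $\sigma=1$ and datum $g$. Let $Q_*=(0,1]\times[0,1)^d$. We denote by $m(r,\delta)$ the value of $E\nu_r(Q_*)$ for the solution $U^{\delta\jb\cdot}$. It is non-increasing in $\delta$. By the preceding sections, $c\le m(r,0)\le C$ for $0\le r\le1$.

\begin{lemma}\label{equi}
As $\delta\downarrow0$, $m(r,\delta)\to m(r,0)$ uniformly in $r\in[0,1]$.
\end{lemma}

\proof For $r=0$, formula (\ref{stop}) shows that the mean reflection measures converge as distributions. Their densities are bounded by $Ct^{H/2-1}$, so the masses of $Q_*$ converge.

Let $r>0$ and $(t,x)\in Q_*$. The field $N=I_01$ is a Gaussian element of the separable Banach space of continuous functions on $[0,1]\times\R^d$ which vanish at time zero and are $o(\jb y)$. By (\ref{stop}), $U^{\delta\jb\cdot}(t,x)$ is a continuous convex function of $(\delta,N)$. The sets $A_\delta=\{N:U^{\delta\jb\cdot}(t,x)\le r^H\}$ therefore satisfy $(1-\delta)A_0+\delta A_1\subset A_\delta$. Gaussian measures are log-concave \cite{Bo}, and hence
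$$P(A_\delta)\ge P(A_0)^{1-\delta}P(A_1)^\delta .$$
By Theorems \ref{dens} and \ref{lower}, $P(A_1)/P(A_0)\ge c(t,x)>0$, uniformly in $r\le1$ and locally uniformly in $(t,x)$. Consequently,
$$0\le m(r,0)-m(r,\delta)\le C\int_{Q_*}t^{H/2-1}\big(1-c(t,x)^\delta\big)dt\,dx,$$
and the right-hand side tends to zero. \qed

From now on, cubes of size $\rho$ have their corners in $\rho^2\mathbb Z\times\rho\mathbb Z^d$. Each of them lies in a unique cube of size $2\rho$. The {\it profile} of such a cube is the $\cF_{t_Q}$-measurable function
$$g_Q(y)=\rho^{-H}u(t_Q,x_Q+\rho y).$$
Fix $\alpha\in(H,1)$. We say that $Q$ is {\it $\delta$-flat} if $g_Q\le\delta\jb\cdot$, and {\it $L$-moderate} if $g_Q\le L\jb\cdot^\alpha$. We denote by $Q'\subset Q$ the cube of size $\rho/2$ with corner $(t_Q+\rho^2/4,x_Q)$.

\begin{lemma}\label{cubes}
Let $K\subset(0,T)\times\cO$ be compact. The following statements concern the cubes $Q$ of size $\rho$ which meet $K$.

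\noindent{\rm(a)} Fix $r\in[0,1]$ and $\delta,\eps>0$. For small $\rho$, on the event that $Q$ is $\delta$-flat,
$$m(r,\delta)-\eps\le\rho^{-d-H}E\big(\nu_{\rho r}(Q)\,|\,\cF_{t_Q}\big)\le m(r,0)+\eps .$$

\noindent{\rm(b)} Fix $L,\delta>0$. There is $c(L,\delta)>0$ such that, for small $\rho$, on the event that $Q$ is $L$-moderate,
$$P\big(Q'\text{ is $\delta$-flat}\,|\,\cF_{t_Q}\big)\ge c(L,\delta).$$

\noindent{\rm(c)} For small $\rho$, all $r\in[0,\rho]$ and all $L>0$,
$$\sum_QE\big(\nu_r(Q)\one_{\{Q\text{ is not $L$-moderate}\}}\big)\le C/L .$$
\end{lemma}

\proof Given $\cF_{t_Q}$, the field $\tilde u(t,y)=\rho^{-H}u(t_Q+\rho^2t,x_Q+\rho y)$ solves the reflected equation with datum $g_Q$ and coefficients $\sigma(\rho^H\cdot)$ and $\rho^{2-H}b(\rho^H\cdot)$. Its domain contains a ball $B(0,c/\rho)$. Its measures satisfy $\nu_{\rho r}(Q)=\rho^{d+H}\tilde\nu_r(Q_*)$.

(a) By Proposition \ref{comp}, $\tilde\nu_r(Q_*)$ lies between the same quantities for two solutions with the rescaled coefficients. One is the solution in $\R^d$ with datum $\delta\jb\cdot$, and the other is the solution in $B(0,c/\rho)$ with zero datum. Their laws do not depend on $Q$, and we realise them with a fixed noise. By (\ref{glob}), their values are bounded in $L^q$ uniformly in $\rho$, so their noise coefficients tend to $1$ in probability. By Lemma \ref{stab}, they converge to $U^{\delta\jb\cdot}$ and $U^0$. For $r>0$ the expected masses converge, because the limits have no atom at $r^H$. For $r=0$ the mean reflection measures converge as distributions, and Proposition \ref{intens}(a) bounds their densities uniformly by $Ct^{H/2-1}$.

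(b) The cube $Q'$ is $\delta$-flat as soon as $\sup_y\tilde u(\frac14,y)/\jb y<\delta/2$. By comparison, we may replace $\tilde u$ by the solution in $\R^d$ with datum $g=L\jb\cdot^\alpha$. By Lemma \ref{stab} and (\ref{glob}), this solution converges in probability to $U^g$ for the norm $\sup|\cdot|/\jb y$. It thus suffices to prove that
\begin{equation}
P\Big(\sup_yU^g(\tfrac14,y)/\jb y<\delta/2\Big)>0 .
\label{push}
\end{equation}
Let $\ell=\Lambda*\Gamma_1>0$, and let $U_\lambda$ be obtained from $U^g$ by changing $\dot W$ into $\dot W-\lambda\ell$. By (\ref{stop}), with $N=I_01$,
$$U_\lambda(t,y)=\sup_{\tau\le t}\mathbf E_y\Big[N(t,y)-N(t-\tau,w_\tau)+g(w_t)\one_{\{\tau=t\}}-\lambda\int_0^\tau\ell(w_s)\,ds\Big].$$
Since $U_\lambda\ge0$, almost optimal stopping times satisfy $\mathbf E_y\int_0^\tau\ell(w_s)ds=O(1/\lambda)$. They therefore tend to zero in probability as $\lambda\to\infty$. By dominated convergence, $U_\lambda(\frac14,y)$ decreases to zero. The functions $U_\lambda(\frac14,\cdot)/\jb\cdot$ vanish at infinity, so they converge uniformly by Dini's theorem. The Cameron--Martin theorem now gives (\ref{push}).

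(c) Let $A$ be a large power of $2$. Put $R_j=A^j\rho$ for $0\le j\le n$, where $n$ is the last index for which $R_n$ is below a small constant depending on $K$. Let $Q_j$ be the cube of size $R_j$ containing $Q$. Put $s_j=t_{Q_j}-2R_j^2$, $h_j=P_{\cdot-s_j}u(s_j)$ and
$$\omega_j=1+R_j^{-H}\sup\big\{|u-h_j|(t,y):\ s_j\le t\le s_j+3R_j^2,\ |y-x_{Q_j}|\le(1+\sqrt d)R_j\big\}.$$
The variable $\omega_j$ depends on $Q$ only through $Q_j$, and $E(\omega_j^4|\cF_{s_j})\le C$ by (\ref{osc}).

Suppose that $\nu_r(Q)>0$, and pick $(t,x)\in Q$ with $u(t,x)\le\rho^H$. Let $S_j$ be the supremum of $u$ on $V_j=[t-R_j^2,t]\times B(x,R_j)$. By the interior derivative estimates, the oscillation of $h_{j+1}$ on $V_j$ is at most $C_0A^{-1}\sup_{V_{j+1}}h_{j+1}$, where $C_0$ depends only on $d$. We fix $A$ so that $C_0A^{-1}\le A^{-\alpha}$. Then
$$S_j\le A^{-\alpha}S_{j+1}+4\omega_{j+1}R_{j+1}^H .$$
Let $u^*=\sup u/\jb\cdot^\alpha$, which has all moments by (\ref{glob}). Since $A^{-n}\le C\rho$ and $\alpha>H$, iteration gives
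$$A^{-\alpha j}\rho^{-H}S_j\le C\,\Theta_Q,\qquad\Theta_Q:=u^*+\sum_{i=1}^nA^{-(\alpha-H)i}\omega_i .$$
It follows that $g_Q(y)\le C\Theta_Q\jb y^\alpha$ when $|y|+\sqrt d\le A^n$. For the other values of $y$ we have $\rho\jb y\ge c$, and the same bound follows from the definition of $u^*$.

The sum in (c) is therefore at most $CL^{-1}\sum_QE(\nu_r(Q)\Theta_Q)$. The contribution of $u^*$ is bounded by (\ref{kac}) and the Cauchy--Schwarz inequality. For $i\ge1$, group the cubes $Q$ according to $Q_i$. There are at most $CR_i^{-d-2}$ groups, and Lemma \ref{palm} with $L=0$ gives $\sum_QE(\nu_r(Q)\omega_i)\le C$. Summing over $i$ proves (c). \qed

We can now identify the reflection measure.

\begin{theorem}\label{loctime}
Let $\Lambda$ be as in Example \ref{white} or \ref{riesz}. There is a constant $\kappa\in(0,\infty)$, depending only on $\Lambda$, with the following property. For all coefficients satisfying Hypothesis B, every domain $\cO$, every bounded admissible $u_0$, and every continuous function $\varphi$ with compact support in $(0,\infty)\times\cO$,
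$$\lim_{\eps\downarrow0}\frac1{\eps^\gamma}\int\!\!\int\varphi(t,x)\one_{\{u(t,x)\le\eps\}}\,dt\,dx=\frac{\kappa}{\sigma(0)^{2/H}}\int\varphi\,d\eta\qquad\text{in }L^1(\Omega).$$
\end{theorem}

\proof Dividing $(u,\eta)$ by $\sigma(0)$ and using $\gamma+1=2/H$, we may assume that $\sigma(0)=1$. Let $\kappa\in(0,\infty)$ be a limit point of the sequence $m(2^{-n},0)/m(0,0)$. By (\ref{cond}), it suffices to prove that $\nu_r(\cR)\to\kappa\eta(\cR)$ in $L^1$ as $r\downarrow0$, for $\cR=(s,s']\times B$, where $s>0$ and $B$ is a box with closure in $\cO$. The main point is that
\begin{equation}
E\big(\nu_r(\cR)-\kappa\eta(\cR)\,|\,\cF_s\big)\longrightarrow0\qquad\text{in }L^1 .
\label{claim}
\end{equation}

Fix $0<\eps<m(0,0)/4$. By Lemma \ref{equi}, there is $\delta$ such that $m(\cdot,0)-m(\cdot,\delta)\le\eps$ on $[0,1]$. Put $L=1/\eps$ and $c_1=c(L,\delta)$, and let $M\ge1/(c_1\eps)$ be an integer. Choose powers of two $r_1<\dots<r_M\le1$ such that $|m(r_j,0)-\kappa m(0,0)|\le\eps$. Finally, put $\rho_j=r/r_j$, and let $r$ be so small that Lemma \ref{cubes} applies at all the sizes $\rho_j$ and $2\rho_j$. The constants $C$ below do not depend on $\eps$.

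Let $\cR'$ be the union of the cubes of size $2\rho_1$ contained in $\cR$. By (\ref{cond}), $E(\nu_r+\eta)(\cR\setminus\cR')\to0$ as $r\downarrow0$. Call a cube $Q\subset\cR'$ of size $\rho_j$ {\it selected} if it is $\delta$-flat and is contained in no $\delta$-flat cube of size $\rho_i$ with $i<j$. This event belongs to $\cF_{t_Q}$, and the selected cubes are disjoint. On this event, Lemma \ref{cubes}(a) gives
\begin{align*}
\big|E\big(\nu_r(Q)-\kappa\eta(Q)\,|\,\cF_{t_Q}\big)\big|&\le C\eps\rho_j^{d+H},\\
E\big(\eta(Q)\,|\,\cF_{t_Q}\big)&\ge\tfrac12m(0,0)\rho_j^{d+H}.
\end{align*}
Let $n_j$ be the expected number of selected cubes of size $\rho_j$. The second inequality shows that
\begin{equation}
\sum_{j=1}^Mn_j\rho_j^{d+H}\le C\,E\eta(\cR)\le C .
\label{count}
\end{equation}
By the first one, the selected cubes contribute at most $C\eps$ to the $L^1$ norm in (\ref{claim}).

We next estimate the mass which they leave uncovered. By (\ref{count}), there is a deterministic index $j$ such that $n_j\rho_j^{d+H}\le C/M$. Let $\mathcal S$ be the family of cubes of size $2\rho_j$ in $\cR'$ which are contained in no selected cube of size $\rho_i$ with $i<j$. Every point of $\cR'$ outside the selected cubes lies in a cube of $\mathcal S$, and $\{Q\in\mathcal S\}\in\cF_{t_Q}$. If $Q\in\mathcal S$ and $Q'$ is $\delta$-flat, then $Q'$ is selected. By Lemma \ref{cubes}(b), the expected number of $L$-moderate cubes in $\mathcal S$ is thus at most $n_j/c_1$. We apply (\ref{cond}) to these cubes and Lemma \ref{cubes}(c) to the others:
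$$E\sum_{Q\in\mathcal S}(\nu_r+\eta)(Q)\le C\,\frac{n_j\rho_j^{d+H}}{c_1}+\frac CL\le C\eps .$$
Since $\eps$ is arbitrary, (\ref{claim}) is proved.

To finish, divide $(s,s']$ into $n$ equal intervals $(s_i,s_{i+1}]$, and let $\Delta_i=(\nu_r-\kappa\eta)((s_i,s_{i+1}]\times B)$. The variables $\Delta_i-E(\Delta_i|\cF_{s_i})$ are martingale differences. By the first inequality in (\ref{kac}), the second moment of their sum is at most
$$\sum_iE\Delta_i^2\le Cn^{-H/2}E(\nu_r+\eta)(\cR)\le Cn^{-H/2}.$$
Applying (\ref{claim}) to each of the $n$ intervals, we get
$$\limsup_{r\downarrow0}E|\nu_r(\cR)-\kappa\eta(\cR)|\le Cn^{-H/4}.$$
It remains to let $n\to\infty$. \qed

\begin{remark}
For space-time white noise, $\kappa=\frac43$. Indeed, take $\cO=(0,1)$, $b=0$ and $\sigma=1$. Since (\ref{cond}) is uniform in $u_0$, we may average Theorem \ref{loctime} over the invariant law, which is that of the three-dimensional Bessel bridge \cite{Z1}. With $v=x(1-x)$, the stationary solution satisfies
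$$\eps^{-3}P(u(t,x)\le\eps)\to\tfrac13\sqrt{2/\pi}\,v^{-3/2},\qquad
\frac{E\eta(dt,dx)}{dt\,dx}=-\tfrac12\partial_x^2Eu=\tfrac14\sqrt{2/\pi}\,v^{-3/2}.$$
For the equation of \cite{DP1}, under Hypothesis B, we therefore have
$$\eta(dt,dx)=\frac34\,\sigma(0)^4\lim_{\eps\downarrow0}\eps^{-3}\one_{\{u(t,x)\le\eps\}}\,dt\,dx .$$
This extends formula (\ref{zam}), in its form integrated in $x$, to multiplicative noise. In \cite{Z2} the limit is also obtained at each fixed $x$; we do not prove that version here.
\end{remark}

\begin{remark}
Taking expectations in Theorem \ref{loctime} and using (\ref{hol}), we find that $y^{1-\gamma}p_{t,x}(y)\,dt\,dx$ converges vaguely to $\gamma\kappa\,\sigma(0)^{-2/H}E\eta(dt,dx)$ as $y\downarrow0$. In this sense, the coefficient in (\ref{main1}) is a fixed multiple of the mean force exerted by the wall.
\end{remark}

\end{document}
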